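# Twisted $K$-Theory and the Orbit Method for Proper Groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freed, Hopkins and Teleman proved that Dirac families identify the positive energy representations of a loop group with the twisted equivariant $K$-theory of a compact Lie group. We extend their theorem, in its orbit form, to all proper Lie groupoids which are locally affine coadjoint actions. These include all prequantized proper quasi-symplectic groupoids. Induction from Bohr–Sommerfeld orbits to twisted $K$-theory lies in an exact sequence whose third term is carried by incomplete geodesics of the orbit space. Thus induction is an isomorphism when the orbit space is complete, and we prove a converse. We deduce that the Dirac family gives an isomorphism for a class of groups which contains all twisted loop groups and all compact Lie groups, and in which the component group is only required to act properly.

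&nbsp;

The orbit method predicts that the irreducible representations of a Lie group can be read off from its integral coadjoint orbits. For a compact group $G$ the prediction has a topological form: classes pushed forward from the regular integral orbits give a basis of the compactly supported twisted equivariant $K$-theory of $\mathfrak g^*$. For the gauge group $L_PG$ of a principal bundle $P\to S^1$, the space $\mathcal A_P$ of connections takes the place of $\mathfrak g^*$. Holonomy identifies its quotient with that of a union of components $G[P]\subset G$ under conjugation. Freed, Hopkins and Teleman attach to a positive energy representation a family of cubic Dirac operators over $\mathcal A_P$. Their main theorem [FHT2, Theorem 3.43] states that the resulting map
$$\Phi\colon R^{\tau-\sigma}(L_PG)\longrightarrow K_G^{\tau+d}(G[P])\tag{0.1}$$
is an isomorphism. Here $\sigma$ is the spin extension and, as in [FHT3], $d$ is the dimension of a stabilizer modulo 2. The case of an arbitrary compact $G$ and a regular twisting is proved in [FHT3]. Later work includes other approaches for simply connected groups [M], [Lo], a categorical refinement [FT], a Real version [Fo], and an analog for Kac–Moody groups [Ki].

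In this paper we dispense with the global group. Let $\mathcal X$ be a proper Lie groupoid with a twisting $\tau$, locally modeled on affine coadjoint actions of compact Lie groups. Its orbit space is an affine orbifold, whose linear holonomy may be infinite. The representation data on its regular integral orbits generate a free abelian group $R^{\tau+\bullet}(\mathcal X)$. Our main result, Theorem 2.7, is an exact sequence
$$\cdots\longrightarrow R^{\tau+\bullet}(\mathcal X)\xrightarrow{\ \operatorname{Ind}\ }K_c^{\tau+\bullet}(\mathcal X)\longrightarrow K_\bullet(\mathfrak B_I)\longrightarrow\cdots\tag{0.2}$$
which holds with no further hypothesis. The set $I$ consists of points together with a weight that cannot be reached from them along a geodesic. It is empty if the orbit space is complete, and then $\operatorname{Ind}$ is an isomorphism. Theorem 3.9 translates this into a statement about unitary representations and Dirac families. It contains (0.1), and it applies to groups which preserve no inner product on their Lie algebra.

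The geometry we use is due to others. Quasi-symplectic groupoids were introduced in [X], [BCWZ] and prequantized in [LX]; for related quantization schemes see [Ha], [Sa]. Their local normal form and affine structure were found by Zung [Z], and the resolution by maximal tori is developed in [CFM]. For conjugation actions, induction from orbits appears in [F], and Theorem 2.7 specializes to the computation of [FHT3]. Our proof adapts two ideas from complex semisimple groups: closed Weyl chambers contribute no $K$-theory [PP], and representations can be sorted by extremal weights [Hi]. We quote the analysis of the Dirac kernel for connected groups from [FHT2], [FHT3].

We define the groupoids in §1 and state the main theorem in §2. Dirac families are treated in §3, and the proofs are in §4. There we also show that, for integral affine manifolds, completeness is the weakest sufficient condition which is inherited by coverings (Proposition 4.5). Completeness is automatic for a compact group acting on a closed manifold. We do not decide whether compactness of the orbit space alone makes $\operatorname{Ind}$ an isomorphism; §4.4 relates this question to the Markus conjecture.

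**Contents**

- Section 1: Locally coadjoint groupoids
- Section 2: Orbits and weights
- Section 3: Dirac families and groups of loop type
- Section 4: Proofs
- Appendix: A fiberwise criterion

## §1 Locally coadjoint groupoids

### §1.1. Basic definitions

Let $\mathcal X$ be a proper Lie groupoid, Hausdorff and second countable. We write $X$ for its objects, $|\mathcal X|$ for its orbit space, and $G_x$ for the stabilizer of $x$. A *twisting* $\tau$ is a smooth central extension $\mathcal X^\tau$ by the circle $\mathbb T$, together with a grading $\epsilon\colon\mathcal X\to\mathbb Z/2$. In representations the central circle acts by scalar multiplication. Graded objects obey the Koszul sign rule.

Let $C^*(\mathcal X)^\tau$ be the summand of $C^*(\mathcal X^\tau)$ on which the circle acts in this way. It is a nuclear graded $C^*$-algebra, and $K_c^{\tau+\bullet}(\mathcal X)$ denotes its $K$-theory; compare [TXL]. This group is invariant under equivalence of groupoids. For the action groupoid $S/\!/H$ of a compact group it is twisted equivariant $K$-theory with compact supports. An equivariant Fredholm family as in [FHT1] represents a class if it is invertible off a compact subset of $|\mathcal X|$.

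If $\mathfrak A$ is a $C_0(S)$-algebra and $E\subset S$ is locally closed, then $\mathfrak A_E$ denotes the restriction to $E$. We call $E$ *acyclic* if $K_\bullet(\mathfrak A_E)=0$.

For a compact Lie group $H$ with a twisting, put
$$\mathcal A_H^\tau=\{\xi\in(\mathfrak h^\tau)^*:\xi(i)=1\},$$
where $i$ generates the Lie algebra of the central circle. Let $T\subset H$ be a maximal torus, with normalizer $N$. Then $T^\tau$ is a torus, and we identify $\mathcal A_T^\tau$ with the $T$-fixed set in $\mathcal A_H^\tau$. It contains the set $\Lambda^\tau$ of *weights*, those $\lambda$ for which $e^{i\lambda}$ is a character of $T^\tau$. Each root has a *wall* in $\mathcal A_T^\tau$, the zero set of the corresponding coroot of $H^\tau$. The roots of the stabilizer $H_\xi$ of $\xi\in\mathcal A_T^\tau$ are those whose walls contain $\xi$.

**Definition 1.1.** A *locally coadjoint groupoid* is a twisted proper Lie groupoid $(\mathcal X,\tau)$ with a family $\mu_x\in\mathcal A^\tau_{G_x}$, invariant under conjugation by arrows, such that every $x$ is the center of a *chart*. With $H=G_x$, a chart consists of:

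1. an invariant open ball $U\subset\mathcal A_H^\tau$ about $\mu_x$, embedded in $X$ transversally to the orbits, with $\mu_x\mapsto x$;
2. an isomorphism $U/\!/H^\tau\cong\mathcal X^\tau|_U$ of graded central extensions, equal to the identity over $x$, under which $\mu_\xi=\xi|_{\mathfrak h_\xi^\tau}$ for all $\xi\in U$.

In a chart we write $U_T=U\cap\mathcal A_T^\tau$. Stabilizers may be disconnected and the grading is arbitrary.

### §1.2. Quasi-symplectic groupoids

A multiplicative 2-form on $\mathcal X$ pairs $\mathfrak g_x$ with the normal space to the orbit at $x$. The nondegeneracy condition for a quasi-symplectic groupoid says that these pairings are perfect. A prequantization [LX] provides a central extension with a multiplicative connection form $\theta$. Its curvature is a nonzero multiple of the given 2-form, up to a term $t^*B-s^*B$ which does not affect the pairings. Here $s,t$ are the source and target maps. The next statement is a prequantized form of Zung's normal form.

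**Proposition 1.2.** *Let $(\mathcal X,\tau)$ be a twisted proper Lie groupoid. Let $\theta$ be a multiplicative connection form on $\mathcal X^\tau$, with $\theta(i)=1$, whose curvature gives perfect pairings. Then $\mu_x=\theta|_{\mathfrak g_x^\tau}$ makes $\mathcal X$ locally coadjoint.*

*Proof.* Multiplicativity makes $\mu$ invariant under conjugation. Apply the linearization theorem for proper Lie groupoids [Z], [CS] to $\mathcal X^\tau$. It gives a slice $S$ through $x$ with $\mathcal X^\tau|_S\cong S/\!/H^\tau$, where $H=G_x$ acts linearly on the ball $S$. Nearby homomorphisms of compact Lie groups are conjugate, so the central circle at each point of $S$ is that of $H^\tau$. By continuity the grading is that of $H$.

Let $c(h)\in\Omega^1(S)$ be the restriction of $\theta$ to $\{h\}\times S$. Then $c(hk)=k^*c(h)+c(k)$. Averaging over $h$ gives $c(k)=\beta-k^*\beta$ for a 1-form $\beta$. Replace $\theta$ by $\theta+t^*\beta-s^*\beta$. This changes neither $\mu$ nor the pairings, and now $c=0$.

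Differentiating the product $(hk,u)=(h,ku)(k,u)$ in $k$ and in $h$ shows that
$$\theta_{(h,u)}=\langle m(u),h^{-1}dh\rangle$$
for an equivariant map $m\colon S\to\mathcal A_H^\tau$. Thus $\mu_u$ is the restriction of $m(u)$. The pairing at $x$ is $\pm dm_x$, so $m$ is a diffeomorphism near $x$. Its inverse is a chart. ∎

### §1.3. Geodesics

Let $\mathcal X$ be locally coadjoint. Consider pairs consisting of an object and a maximal torus of its stabilizer. Over a chart, each pair is isomorphic to $(\xi,T)$ for some $\xi\in U_T$, unique up to $N$.

**Lemma 1.3.** *Let $x(p)$ be a continuous family of objects, and $\iota_p$ a continuous family of isomorphisms from a fixed torus onto maximal tori of $G^\tau_{x(p)}$. Suppose an arrow carries the pair at $p_0$ to a pair $(\xi_0,T)$ in a chart $U$. Then it extends, near $p_0$, to a continuous family of arrows $g(p)\colon x(p)\to\xi(p)\in U_T$ for which $c=\operatorname{Ad}_{g(p)}\circ\,\iota_p$ is independent of $p$. Moreover $c^*\xi(p)=\iota_p^*\mu_{x(p)}$.*

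*Proof.* By transversality the arrow extends to a family with targets in $U$. This gives a continuous family of homomorphisms from the fixed torus to $H^\tau$. Near $p_0$ they are conjugate, and the conjugating elements can be chosen continuously. Composing with these elements makes the family constant. The targets are then fixed by $T$, so lie in $U_T$. The last formula is the invariance of $\mu$. ∎

Apply the lemma with $p$ running over the set $U'_{T'}$ of a second chart. It shows that changes of coordinates are the affine maps dual to isomorphisms $(T')^\tau\to T^\tau$. They preserve weights, and they preserve the walls through the point in question. So $|\mathcal X|$, which is locally $U_T/N$, is an affine orbifold.

Let $T|\mathcal X|$ be the space of isomorphism classes of triples $(x,T,v)$ with $v\in\mathfrak t^*$. It is locally $(U_T\times\mathfrak t^*)/N$, and it carries the local *geodesic flow*
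$$(\xi,v)\longmapsto(\xi+sv,v).\tag{1.4}$$
By the lemma, a path $(x(s),\iota_s)$ gives a geodesic whenever $\iota_s^*\mu_{x(s)}$ is affine in $s$.

**Definition 1.5.** $\mathcal X$ is *complete* if the geodesic flow is defined for all time.

**Proposition 1.6.** *If $\mathcal X$ is equivalent to $M/\!/F$ for a compact Lie group $F$ and a closed manifold $M$, then $\mathcal X$ is complete.*

*Proof.* An invariant inner product on $\mathfrak f$ gives inner products on all $\mathfrak g_x$, preserved by arrows. The embeddings $T\to F$ at the points of $U_T$ can locally be chosen continuously, so they are conjugate. Hence (1.4) preserves the length of $v$. The vectors of a given length form a compact subset of $T|\mathcal X|$. ∎

## §2 Orbits and weights

### §2.1. Bohr–Sommerfeld orbits

Use a $G_x$-invariant inner product to form the complex Clifford algebra $\operatorname{Cliff}(\mathfrak g_x^*)$.

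**Definition 2.1.** A *flat module* at $x$ is a finite dimensional graded module for $G_x^\tau\ltimes\operatorname{Cliff}(\mathfrak g_x^*)$ on which each $\zeta\in\mathfrak g_x^\tau$ acts by the scalar $i\mu_x(\zeta)$. The orbit of $x$ is *Bohr–Sommerfeld* if $\mathfrak g_x$ is abelian and $\mu_x$ is a weight.

In a flat module the identity component of $G_x^\tau$ commutes with the Clifford algebra. So nonzero flat modules occur only on Bohr–Sommerfeld orbits. In a chart these orbits are represented by weights, and hence they form a closed discrete subset of $|\mathcal X|$.

Let $C_j$ be the complex Clifford algebra on $j$ generators. Following [FHT2, Definition 2.50], let $R_x^{\tau+j}$ be the Grothendieck group of flat modules with a commuting $C_j$-action, modulo those for which the action extends to $C_{j+1}$. It depends only on $j$ modulo 2. It is free of finite rank, because flat modules are the modules over a finite dimensional semisimple superalgebra. Set
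$$R^{\tau+\bullet}(\mathcal X)=\bigoplus_{[x]\in|\mathcal X|}R_x^{\tau+\bullet}.\tag{2.2}$$

We use the Thom isomorphism in the following form [Ka]. If $H$ acts orthogonally on $E$, then Clifford multiplication identifies the $K$-theory of graded $H^\tau\ltimes\operatorname{Cliff}(E)$-modules with $K_c^{\tau+\bullet}(E/\!/H)$. A flat module at $x$ therefore defines a class on a chart centered at $x$, represented by the operators $\gamma(\xi-\mu_x)$. Extension by zero gives
$$\operatorname{Ind}\colon R^{\tau+\bullet}(\mathcal X)\longrightarrow K_c^{\tau+\bullet}(\mathcal X).\tag{2.3}$$

The choice of chart is immaterial. By Lemma 1.3, two small charts at a Bohr–Sommerfeld point differ by an automorphism of $U/\!/H^\tau$ which is the identity on objects and over the center. Rescaling toward the center deforms it to the identity.

### §2.2. The groupoid of weights; main theorem

Let $Y$ be the set of quadruples $y=(x,T,\lambda,\Delta)$, where $T\subset G_x$ is a maximal torus, $\lambda$ is a weight of $T^\tau$, and $\Delta$ is a positive system for those roots of $G_x$ whose walls contain $\lambda$. The groupoid $\mathcal X$ acts on $Y$.

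To describe $Y$ over a chart, fix $T\subset H$. The walls of $H$ through a weight $\lambda$ cut $\mathcal A_T^\tau$ into closed chambers $C$, each a convex cone with apex $\lambda$. If there are no such walls, the only chamber is $\mathcal A_T^\tau$. For $\xi\in U_T$, the choices of $\Delta$ correspond bijectively to the chambers which contain $\xi$. Hence
$$Y|_U=H\times_N\coprod_{(\lambda,C)}(U_T\cap C).\tag{2.4}$$
This formula topologizes $Y$ over the saturation of $U$. The topologies agree on overlaps, since the arrows of Lemma 1.3 match the germs of the sets $U_T\cap C$. So $\mathcal Y=Y/\!/\mathcal X$ is a locally compact proper groupoid, with a Haar system and a twisting pulled back from $\mathcal X$. Over a chart,
$$\mathcal Y\simeq\coprod_{[\lambda,C]}(U_T\cap C)/\!/N_{\lambda,C},\tag{2.5}$$
where the union is over $N$-orbits of pairs and $N_{\lambda,C}$ is the stabilizer of the pair.

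The stabilizer of $y$ has identity component $T$. Averaging over $T^\tau$ against $e^{-i\lambda}$ defines an even projection $e$ in the multiplier algebra of $C^*(\mathcal Y)^\tau$. It is central, because arrows preserve the pairs $(T,\lambda)$. Put
$$\mathfrak B=e\,C^*(\mathcal Y)^\tau .$$
This is a $C_0(|\mathcal Y|)$-algebra. Its $K$-theory is that of twisted bundles on $\mathcal Y$ whose fiber at $y$ has the single weight $\lambda$.

**Definition 2.6.** The point $y$ is *accessible* if the geodesic with initial vector $(x,T,\lambda-\mu_x)$ exists for $0\le s\le1$. The inaccessible points form a closed subset $I\subset|\mathcal Y|$.

**Theorem 2.7.** *For every locally coadjoint groupoid there is a six-term exact sequence*
$$\cdots\to R^{\tau+j}(\mathcal X)\xrightarrow{\operatorname{Ind}}K_c^{\tau+j}(\mathcal X)\to K_j(\mathfrak B_I)\to R^{\tau+j+1}(\mathcal X)\to\cdots .$$
*If $\mathcal X$ is complete, then $\operatorname{Ind}$ is an isomorphism of graded free abelian groups.*

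The proof occupies §4.1 and §4.2.

## §3 Dirac families and groups of loop type

### §3.1. Groups of loop type

Let $G$ be a compact Lie group and $P\to S^1$ a principal $G$-bundle. Fix a positive definite admissible central extension of $L_PG$ in the sense of [FHT2], with invariant form $\langle\!\langle\cdot,\cdot\rangle\!\rangle_\tau$. Let $L$ be the identity component of $L_PG$. Fix also a compact connected Lie group $Q$ with a central extension, and put
$$\mathcal A=\mathcal A_Q^\tau\times\mathcal A_P .$$
A connection splits the extension of the loop algebra [FHT2, Lemma 2.18]. We may thus regard a point $a=(\xi,A)$ of $\mathcal A$ as a functional on $(\mathfrak q\oplus L_P\mathfrak g)^\tau$ with $a(i)=1$, whose kernel is the image of the splitting.

**Definition 3.1.** A *group of loop type* is a Lie group $\mathcal G$ with countably many components, a graded central extension $\tau$, and a finite covering $Q\times L\to\mathcal G_1$ of its identity component. We require that $\tau$ pull back to the sum of the given extensions, and that:

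1. $\mathcal G$ preserves $\mathfrak q$, $L_P\mathfrak g$, $\langle\!\langle\cdot,\cdot\rangle\!\rangle_\tau$ and $\mathcal A$, and acts on $L_P\mathfrak g$ by automorphisms of the adjoint bundle which cover rotations;
2. $\pi_0\mathcal G$ acts properly on $\mathcal A/\mathcal G_1$.

The group $L_PG$ is of loop type, as is any compact Lie group. We do not ask that $\mathcal G$ preserve an inner product on $\mathfrak q$.

**Lemma 3.2.** *The quotient $\mathcal A/\!/\mathcal G$, with $\mu_a=a|_{\mathfrak g_a^\tau}$, is equivalent to a complete locally coadjoint groupoid.*

*Proof.* By (2) the stabilizer $G_a$ is a compact Lie group. Choose an inner product on $\mathfrak q$ invariant under $Q$ and $G_a$. Use it and $\langle\!\langle\cdot,\cdot\rangle\!\rangle_\tau$ to extend functionals on $\mathfrak g_a$ to the whole Lie algebra.

A small ball in $a+\mathfrak g_a^*$ is a slice for $\mathcal G_1$. For $Q$ this is standard. For $L$ it holds because holonomy takes the connections $A+\zeta\,ds$, with $d_A\zeta=0$, to the usual slice for conjugation. By (2) a smaller ball is a slice for $\mathcal G$. Restriction of functionals to $\mathfrak g_a^\tau$ makes it a chart. The required groupoid is the restriction of $\mathcal A/\!/\mathcal G$ to a countable disjoint union of slices meeting every orbit.

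Given $(a,T,v)$, the line $a+sv$ lies in $\mathcal A$ for all $s$ and is fixed by $T$. The rank of the stabilizers is locally constant, so $T$ is maximal in each of them. Thus the line is a geodesic. ∎

### §3.2. The Dirac family

At both levels $\tau$ and $\sigma$, the cocycle of the splitting $A$ is $\pm\langle\!\langle\beta_1,d_A\beta_2\rangle\!\rangle$. At level $\tau$ this shows that $g\in\mathcal G$ conjugates the derivation $d_A$ to $d_{gA}$. Hence $\mathcal G$ preserves the polarization of [FHT2, §3.1] and acts projectively on the spin module $S_L$. The splittings at level $\sigma$ are equivariant too: they are pulled back from the semisimple part of the loop algebra, which is perfect, so they are determined by their cocycles.

The Pin double cover of $GL(\mathfrak q)$ acts on the bundle of spin modules $S_b$ over the cone of inner products $b$ on $\mathfrak q$. Let $\sigma$ be the sum of the two graded extensions of $\mathcal G$ so obtained. The tensor product $S_b\otimes S_L$ has a commuting action of $C_d$, where $d\equiv\dim G_a\pmod 2$.

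A *type* is an irreducible representation of $\mathcal G_1^{\tau-\sigma}$ whose pullback to $Q\times L$ is $V'\otimes V''$, with $V'$ finite dimensional and $V''$ the completion of an integrable lowest weight module.

**Definition 3.3.** A *positive energy representation* of $\mathcal G^{\tau-\sigma}$ is a graded unitary representation whose restriction to $\mathcal G_1$ is a sum of types. We require finite multiplicities, and that the types lie in finitely many $\pi_0\mathcal G$-orbits. The associated graded group, formed as in §2.1, is $R^{\tau-\sigma+\bullet}(\mathcal G)$.

For $L_PG$ these are the admissible representations of [FHT3], and the group is the domain of (0.1).

Choose a continuous equivariant map $a\mapsto b_a$ from $\mathcal A/\mathcal G_1$ to the $Q$-invariant inner products on $\mathfrak q$, constant near each Bohr–Sommerfeld point. It exists by properness and a partition of unity. For a positive energy representation $V$ define
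$$D_a=D_\xi+D_A\qquad\text{on }V\otimes S_{b_a}\otimes S_L.\tag{3.4}$$
Here $D_\xi$ is the cubic Dirac operator [FHT2, (1.32)] formed with $b_a$, and $D_A$ is the operator [FHT2, (3.32)]. The two anticommute. All data in these formulas are carried along by $\mathcal G$, so the family is $\mathcal G^\tau$-equivariant. For a fixed inner product, [FHT2, §1.3, (1.33), (3.34), (3.37)] give
$$D_{a+\nu}=D_a+\gamma(\nu),\qquad[D_a,\gamma(\zeta^*)]=-2i\dot\rho_a(\zeta),\tag{3.5}$$
where $\dot\rho_a$ is the infinitesimal action defined by the splitting $a$.

We quote the following facts about the identity component.

**Proposition 3.6** ([FHT2, Proposition 1.19, §1.5, §4], [FHT3, §§10, 12, 13]). *For a type $V$, the operators $D_a$ have compact resolvent and are invertible off a single $\mathcal G_1$-orbit. This orbit is Bohr–Sommerfeld and does not depend on the inner product on $\mathfrak q$. At each of its points the stabilizer in $\mathcal G_1$ is a torus, and $\ker D_a$ is irreducible as a flat module with $C_d$-action. Every Bohr–Sommerfeld $\mathcal G_1$-orbit arises from exactly one type.*

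The references treat $Q$ and $L$ separately. For the product, the kernel is the tensor product of the two kernels. The finite kernel of $Q\times L\to\mathcal G_1$ acts by one scalar character on $V\otimes S_{b_a}\otimes S_L$, so the correspondence descends to $\mathcal G_1$.

**Lemma 3.7.** *For a positive energy representation $V$, the family $D_a(1-D_a^2)^{-1/2}$ represents a class in $K_c^{\tau+d}(\mathcal A/\!/\mathcal G)$.*

*Proof.* On each type the family is strongly continuous, and $(1-D_a^2)^{-1}$ is compact and norm continuous. Indeed, $D_a$ varies by a bounded norm continuous term, so the estimates in the proof of [FHT2, Corollary 3.39] apply. We must control the sum over types.

Let $\mathfrak z$ be the sum of the center of $\mathfrak q$ and the space of parallel central loops. On a type tensored with spinors, $\mathfrak z^\tau$ acts by a character $i\chi$. For $\zeta\in\mathfrak z$ the bracket in (3.5) is then the scalar $2(\chi-a)(\zeta)$. Pairing with a unit vector $w$ gives
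$$|(\chi-a)(\zeta)|\le|\zeta|\,\|D_aw\|.$$
A subset of $\mathcal A/\mathcal G_1$ is relatively compact if $a|_{\mathfrak z^\tau}$ and the Killing norm of $a$ on $[\mathfrak q^\tau,\mathfrak q^\tau]$ are bounded on it. That norm is $\mathcal G$-invariant, and the Bohr–Sommerfeld orbits are closed and discrete. Therefore only finitely many types in $V$ have $\chi$ in a given bounded set.

It follows that the norms of $(1-D_a^2)^{-1}$ on the summands tend to zero, locally uniformly in $a$. So the sum has the same continuity and compactness properties. It is invertible off finitely many $\mathcal G$-orbits. ∎

We obtain a homomorphism
$$\Phi\colon R^{\tau-\sigma+\bullet}(\mathcal G)\longrightarrow K_c^{\tau+d+\bullet}(\mathcal A/\!/\mathcal G).\tag{3.8}$$

**Theorem 3.9.** *For every group of loop type, $\Phi$ is an isomorphism of graded free abelian groups.*

For $\mathcal G=L_PG$ this is (0.1), for an arbitrary compact $G$.

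## §4 Proofs

### §4.1. Passage to weight spaces

Write $\mathfrak A=C^*(\mathcal X)^\tau$. Pullback along $\mathcal Y\to\mathcal X$ maps $\mathfrak A$ to the multipliers of $C^*(\mathcal Y)^\tau$. Let $\varphi$ be pullback followed by multiplication by $e$.

**Proposition 4.1.** *The homomorphism $\varphi$ takes values in $\mathfrak B$, and it induces an isomorphism $K_\bullet(\mathfrak A)\to K_\bullet(\mathfrak B)$.*

*Proof.* Let $f$ be continuous with compact support. The value of $\varphi(f)$ on an arrow $g$ with target $(x,T,\lambda,\Delta)$ is
$$\int_{T^\tau}e^{-i\lambda}(t)\,f(t^{-1}g)\,dt .$$
By properness it vanishes unless $(g,T)$ lies in a fixed compact set. The Riemann–Lebesgue lemma holds uniformly on compact families of continuous functions, so the integral tends uniformly to zero as $\lambda\to\infty$. Thus $\varphi(f)$ is a uniform limit of compactly supported functions, all supported over one compact subset of $\mathcal X^\tau$. Such a limit converges in the $C^*$-norm. Hence $\varphi(f)\in\mathfrak B$.

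The map $\varphi$ is $C_0(|\mathcal X|)$-linear. By Lemma A.1 it suffices to treat the fiber over one orbit. Let $H=G_x$. By (2.5), the map on the $K$-theory of this fiber sends a representation $V$ of $H^\tau$ to the collection of its weight spaces $V_\lambda$, as representations of the groups $N^\tau_{\lambda,C}$.

Fix positive roots for $H$. Let $\mathfrak n$ be the sum of their root spaces and $N^+\subset N$ the stabilizer of the positive system. Each pair $(\lambda,C)$ determines a unique positive system: take the roots positive on $\lambda$, together with the roots which vanish on $\lambda$ and are nonnegative on $C$. So the $N$-orbits of pairs correspond to the $N^+$-orbits of dominant weights, with the same stabilizers. The target is therefore the $K$-theory of representations of $(N^+)^\tau$ with dominant weights. The map is $V\mapsto V^{\rm dom}$, the sum of the dominant weight spaces.

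The Cartan–Weyl theorem for possibly disconnected compact groups [KV, §IV.2] states that $V\mapsto V^{\mathfrak n}$ is a bijection from the irreducibles of $H^\tau$ to the irreducibles of $(N^+)^\tau$ with dominant weights. It is thus an equivalence of semisimple categories. It commutes with tensoring by the character $(-1)^\epsilon$, so it also matches gradings and commuting Clifford actions. Hence it induces an isomorphism in both degrees.

Filter both groups by the largest distance of a weight from $\mu_x$, in an invariant metric. There are finitely many weights in each ball. If $V$ is irreducible, its highest weights are all at the same distance, and
$$V^{\rm dom}=V^{\mathfrak n}\oplus(\text{weight spaces strictly closer to }\mu_x).$$
So $V\mapsto V^{\rm dom}$ induces an isomorphism on the associated graded groups, and is itself an isomorphism. ∎

### §4.2. The radial flow

In the local model (2.5) put
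$$\psi_t(\xi)=\lambda+e^{-t}(\xi-\lambda).\tag{4.2}$$
This preserves $C$ and commutes with changes of coordinates. So it defines a local flow on $|\mathcal Y|$, which we extend maximally. Its fixed points are the points with $\lambda=\mu_x$. There is one, say $z$, over each orbit for which $\mu_x$ is a weight.

Choose a chart centered at such an $x$, and shrink $U$ so that its closure lies in a larger chart. Then $z$ has the neighborhood
$$O_z=(U_T\cap C)/N_C,$$
where $C$ is a closed Weyl chamber of $G_x$ and $N_C$ is its stabilizer. Let $\Sigma_z=(\partial U_T\cap C)/N_C$. Let $W_z$ be the set of points whose forward trajectory enters $O_z$. The sets $W_z$ are open. They are disjoint, since every trajectory in $W_z$ converges to $z$.

**Lemma 4.3.** *The union of the $W_z$ is $|\mathcal Y|\setminus I$.*

*Proof.* Consider the map
$$q\colon|\mathcal Y|\to T|\mathcal X|,\qquad(x,T,\lambda,\Delta)\mapsto(x,T,\lambda-\mu_x).$$
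It is proper by (2.4). If $(x(s),v(s))$ is the geodesic starting at $q(y)$, then
$$q(\psi_ty)=\bigl(x(s),(1-s)v(s)\bigr),\qquad s=1-e^{-t}.$$
Suppose $y$ is accessible. Then the right side stays in a compact set, so $\psi_ty$ exists for all $t\ge0$. In a chart centered at $x(1)$ the geodesic is $\mu_{x(1)}+(s-1)v$ for $s$ near 1, and the weight of $\psi_ty$ is $\mu_{x(1)}$. So the trajectory enters some $O_z$. Conversely, if it enters $O_z$, the geodesic extends to $s=1$ within that chart. ∎

**Lemma 4.4.** *The set $W_z\setminus O_z$ is acyclic for $\mathfrak B$.*

*Proof.* The trajectory of a point of $W_z\setminus O_z$ meets $\Sigma_z$ at exactly one time $t\ge0$. The time and the meeting point are continuous, since they can be read off from (4.2) after flowing into $O_z$. This gives a continuous map $W_z\setminus O_z\to\Sigma_z$. Its fibers are backward trajectories, homeomorphic to intervals $[0,r)$ with $0<r\le\infty$. By Lemma A.1 it suffices to show that each fiber is acyclic.

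In a local model (2.5), a short piece $J$ of a trajectory is a segment of a ray from $\lambda$ which omits $\lambda$. The group $N_{\lambda,C}$ acts isometrically and fixes $\lambda$. So distinct points of $J$ are inequivalent, and they all have the same stabilizer. Hence $\mathfrak B_J$ is Morita equivalent to $C_0(J)\otimes\mathfrak D$ for a fixed algebra $\mathfrak D$. If $J$ is half-open, this algebra is contractible.

For $r'<r$, the interval $[0,r')$ is a finite union of consecutive short half-open intervals. It is therefore acyclic by the exact sequences. By continuity of $K$-theory, so is $[0,r)$. ∎

*Proof of Theorem 2.7.* By the two lemmas, extension by zero is an isomorphism
$$\bigoplus_zK_\bullet(\mathfrak B_{O_z})\longrightarrow K_\bullet(\mathfrak B_{|\mathcal Y|\setminus I}).$$
Let $z$ lie over $x$, and put $H=G_x$.

Suppose $\mathfrak h$ is not abelian. Radial rescaling identifies $U_T\cap C$ equivariantly with $C$. The half-sum $\rho$ of the positive roots of $C$ is fixed by $N_C$, and $(\xi,t)\mapsto\xi+t\rho$ is an equivariant homeomorphism $\partial C\times[0,\infty)\to C$. So $O_z$ is acyclic.

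Suppose $\mathfrak h$ is abelian, so that $x$ is a Bohr–Sommerfeld point. Then $U_T\cap C=U$ and $N_C=H$. Hence $K_\bullet(\mathfrak B_{O_z})$ is the summand of $K_c^{\tau+\bullet}(U/\!/H)$ on which $T^\tau$ acts with weight $\mu_x$. The Thom isomorphism identifies it with $R_x^{\tau+\bullet}$.

We conclude that $K_\bullet(\mathfrak B_{|\mathcal Y|\setminus I})\cong R^{\tau+\bullet}(\mathcal X)$. Over a chart at a Bohr–Sommerfeld point we have $Y|_U=U\times\Lambda^\tau$, and $\varphi$ decomposes a family into its weight spaces. A flat module has only the weight $\mu_x$. Therefore $\varphi_*\circ\operatorname{Ind}$ is the map induced by the inclusion of the ideal $\mathfrak B_{|\mathcal Y|\setminus I}$ in $\mathfrak B$. The exact sequence of this ideal and Proposition 4.1 give the stated sequence. If $\mathcal X$ is complete, then $I$ is empty. ∎

### §4.3. The proof for groups of loop type

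*Proof of Theorem 3.9.* Let $\kappa(V)$ be the equivariant family of kernels of (3.4). It is a family of flat modules with $C_d$-action over Bohr–Sommerfeld orbits.

First we show $\Phi=\operatorname{Ind}\circ\,\kappa$. The class $\Phi[V]$ is supported on finitely many such orbits, so it may be computed on small slices. There $b_a$ is constant and $D_{a+\nu}=D_a+\gamma(\nu)$ for $\nu\in\mathfrak g_a^*$. The operators $\gamma(\nu)$ preserve $\ker D_a$ and its orthogonal complement. On the complement the family is invertible for small $\nu$. On the kernel it is the family which defines $\operatorname{Ind}$.

By Lemma 3.2 and Theorem 2.7, it remains to show that $\kappa$ is an equivalence of categories, compatibly with odd morphisms. Consider first $\mathcal G_1$, allowing all sums of types with finite multiplicities. Such a representation amounts to a finite dimensional graded multiplicity space for each type. On the other side the stabilizers are tori, and $\operatorname{Cliff}(\mathfrak g_a^*)\otimes C_d$ is a matrix superalgebra. So a family of flat modules amounts to a multiplicity space for each Bohr–Sommerfeld $\mathcal G_1$-orbit. By Proposition 3.6, $\kappa$ is an equivalence for $\mathcal G_1$. It preserves adjoints and the parity of morphisms.

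An extension of a representation $V$ from $\mathcal G_1$ to $\mathcal G$ is a family of unitary $\mathcal G_1$-isomorphisms $g_*V\to V$ of the prescribed parities, indexed by $g\in\mathcal G^{\tau-\sigma}$. The family must be multiplicative and must agree with the given action on the identity component. Extensions of a family of flat modules have the same description. By naturality of (3.4), the action of $\mathcal G^\sigma$ on spinors gives multiplicative identifications $\kappa(g_*V)\cong g_*\kappa(V)$. So $\kappa$ matches the extensions on the two sides bijectively.

Finally, finitely many $\pi_0\mathcal G$-orbits of types correspond to finitely many $\mathcal G$-orbits in $\mathcal A$, and an equivariant family over the orbit of $a$ is the same as a module for $G_a^\tau$. Thus $\kappa$ induces an isomorphism $R^{\tau-\sigma+\bullet}(\mathcal G)\to R^{\tau+d+\bullet}(\mathcal A/\!/\mathcal G)$. ∎

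### §4.4. The role of completeness

Let a discrete group $\Gamma$ act affinely on $\mathbb Z^n$. This is a linear action on $\mathbb Z^n\times\mathbb Z$ which preserves the last coordinate. Let $T^\tau$ be the dual torus. Then $\Gamma\ltimes T^\tau$ is a central extension of $\Gamma\ltimes T$, where $T=\mathbb T^n$, and we have $\mathcal A_T^\tau=\mathbb R^n$ and $\Lambda^\tau=\mathbb Z^n$.

Let $B$ be a connected affine manifold with fundamental group $\Gamma$, developing map $\delta\colon\tilde B\to\mathbb R^n$, and holonomy in $GL_n(\mathbb Z)\ltimes\mathbb Z^n$. Then
$$\mathcal X(B,\delta)=\tilde B/\!/(\Gamma\ltimes T),\qquad\mu=\delta,$$
is locally coadjoint, with orbit space $B$. For simply connected $B$ the holonomy condition is empty.

**Proposition 4.5.** *(i) A connected integral affine manifold $B$ is complete if and only if $\operatorname{Ind}$ is an isomorphism for $\mathcal X(\tilde B,\delta-a)$ for every $a\in\mathbb R^n$.*

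*(ii) Let $B$ have holonomy in $GL_n(\mathbb Z)\ltimes\mathbb Z^n$. Suppose $\operatorname{Ind}$ is an isomorphism for $\mathcal X(B',k\delta)$, for all finite covers $B'$ and all integers $k\ge1$. Then $B$ is the quotient, by its holonomy group, of an open subset of $\mathbb R^n$ which contains $\mathbb Q^n$.*

*Proof.* By Fourier transform, the algebra of $\mathcal X(B,\delta)$ is $C_0(\tilde B\times\mathbb Z^n)\rtimes\Gamma$. So $\operatorname{Ind}$ is the sum, over the $\Gamma$-orbits in $\mathbb Z^n$, of the maps
$$\mathbb Z[\delta^{-1}(\lambda)/\Gamma_\lambda]\longrightarrow K_c^\bullet(\tilde B/\Gamma_\lambda)$$
which send a point to its pushforward class. In a connected oriented manifold all points have the same class up to sign, and the Chern character shows that it has infinite order. Hence, if $B$ is orientable and $\operatorname{Ind}$ is an isomorphism, each $\delta^{-1}(\lambda)$ is a single $\Gamma_\lambda$-orbit.

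For (i), apply this to $(\tilde B,\delta-a)$ with $\lambda=0$. Every fiber of $\delta$ is one point, so $\delta$ is a diffeomorphism and $B$ is complete. The converse is Theorem 2.7.

For (ii), let $\lambda\in\mathbb Q^n$. Let $\Gamma'$ be the kernel of the holonomy reduced modulo $m$, where $m\ge3$; the corresponding cover is orientable. The group $\Gamma'_\lambda$ is transitive on the nonempty set $\delta^{-1}(\lambda)$, on which $\Gamma_\lambda$ acts freely. So $\Gamma_\lambda\subset\Gamma'$. As $m$ is arbitrary, $\Gamma_\lambda$ is the kernel $\Gamma_0$ of the holonomy. Thus the local diffeomorphism $\tilde B/\Gamma_0\to\mathbb R^n$ takes each rational value exactly once. The set of values taken at least twice is open, so it is empty. ∎

The completeness of closed manifolds with holonomy in $GL_n(\mathbb Z)\ltimes\mathbb Z^n$ is a special case of the Markus conjecture; see [EKL]. By (ii), replacing completeness in Theorem 2.7 by compactness of the orbit space would force all their holonomy covers to embed in $\mathbb R^n$.

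### §4.5. Examples

**Example 4.6** ($LSU_2$). Let $\tau$ have level $k+2$. Then $\mathcal A_T^\tau=\mathbb R$, the weights are the integers, and the walls are the multiples of $k+2$. The space $|\mathcal Y|$ has one component for each $\lambda=0,\dots,k+2$. The two extreme components are closed half-lines and contribute nothing. The others are lines. They give $\mathbb Z^{k+1}$ in odd degree, as in [FHT2, Example 4.27].

**Example 4.7** (Affine crystallographic groups). If $\Gamma\subset GL_n(\mathbb Z)\ltimes\mathbb Z^n$ acts properly on $\mathbb R^n$, then $\Gamma\ltimes T$ is of loop type. Lattices of translations give the torus case of [FHT2, §4.1], with its Heisenberg factor removed. For a new case take a hyperbolic matrix $M\in SL_2(\mathbb Z)$ and an integer $k\ge1$, and let $\Gamma=\mathbb Z^2\rtimes_M\mathbb Z$ act on $\mathbb R^2\times\mathbb R$ by
$$(m,j)\cdot(u,t)=(M^ju+km,\ t+kj).$$
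The action on $\mathbb Z^3$ is free with $k^3$ orbits. So there are $k^3$ irreducible representations up to parity, and their Dirac families form a basis of the twisted $K$-theory, which lies in odd degree. The holonomy preserves no inner product. By the proof of Proposition 1.6, this groupoid is not equivalent to an action of a compact Lie group.

One may also let $\Gamma$ act through $j$ on the loop group $LG$ of a simple, simply connected group, by powers of a rotation composed with an automorphism of $G$. Then Theorem 3.9 applies to $\Gamma\ltimes(T\times LG)$.

**Example 4.8** (Double cosets). Let $D$ be a compact Lie group with an invariant nondegenerate form of split signature. Let $H_0,H_1$ be closed subgroups with Lagrangian Lie algebras, acting on $D$ from the left and right. The Cartan 3-form has an equivariantly closed extension, which gives a multiplicative 2-form on $D/\!/(H_0\times H_1)$ [BCWZ]. At $g$ it pairs
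$$\mathfrak h_0\cap\operatorname{Ad}_g\mathfrak h_1\quad\text{with}\quad\mathfrak d/(\mathfrak h_0+\operatorname{Ad}_g\mathfrak h_1)$$
by the given form. This pairing is perfect. By Propositions 1.2 and 1.6, $\operatorname{Ind}$ is an isomorphism onto $K^{\tau+\bullet}_{H_0\times H_1}(D)$ for every prequantization and every grading. For $D=G\times G$ this includes conjugation twisted by any automorphism preserving the form, even one of infinite order. Related groupoids are studied in [EG].

## Appendix: A fiberwise criterion

Results of the following kind are well known; compare [D]. We include a proof of the version used above. It applies to orbit spaces of proper Lie groupoids and to the spaces $\Sigma_z$, since invariant polynomials embed these locally in Euclidean space.

**Lemma A.1.** *Let $S$ be a second countable, locally compact Hausdorff space which locally embeds in Euclidean space. Consider separable nuclear graded $C_0(S)$-algebras.*

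*(i) If every fiber of $\mathfrak A$ has zero $K$-theory, then so has $\mathfrak A$.*

*(ii) A graded $C_0(S)$-linear homomorphism which induces an isomorphism on the $K$-theory of every fiber induces an isomorphism on $K$-theory.*

*Proof.* Part (ii) follows from (i) applied to the mapping cone.

For (i), suppose first $S=[0,1]$. If $r<s<t$, then, since $\{s\}$ is acyclic, restriction gives
$$K_\bullet(\mathfrak A_{[r,t]})\cong K_\bullet(\mathfrak A_{[r,s]})\oplus K_\bullet(\mathfrak A_{[s,t]}).$$
A nonzero class would thus restrict nontrivially to each of a nested sequence of intervals shrinking to a point. The fiber at that point is the direct limit of the restrictions, so this contradicts continuity of $K$-theory.

The case of a cube follows by induction on the dimension, projecting to one coordinate. Extension by zero then covers all compact subsets of Euclidean space. By Mayer–Vietoris every compact subset of $S$ is acyclic. A relatively compact open set is the difference of its closure and its boundary, so it too is acyclic. Finally, $S$ is an increasing union of such open sets. ∎

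## References

[BCWZ] H. Bursztyn, M. Crainic, A. Weinstein, C. Zhu, *Integration of twisted Dirac brackets*, Duke Math. J. 123 (2004).

[CFM] M. Crainic, R. L. Fernandes, D. Martínez Torres, *Poisson manifolds of compact types*, arXiv:2504.06447.

[CS] M. Crainic, I. Struchiner, *On the linearization theorem for proper Lie groupoids*, Ann. Sci. Éc. Norm. Supér. 46 (2013).

[D] M. Dadarlat, *Fiberwise KK-equivalence of continuous fields of C\*-algebras*, J. K-Theory 3 (2009).

[EG] D. E. Evans, T. Gannon, *Tambara–Yamagami, loop groups, bundles and KK-theory*, arXiv:2003.09672.

[EKL] O. Elisha, Y. Karshon, Y. Loizides, *Integral points and volume of integral-integral affine manifolds*, arXiv:2508.17551.

[F] D. S. Freed, *Twisted K-theory and loop groups*, Proceedings of the ICM (2002), arXiv:math/0206237.

[FHT1] D. S. Freed, M. J. Hopkins, C. Teleman, *Loop groups and twisted K-theory I*, J. Topology 4 (2011).

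[FHT2] D. S. Freed, M. J. Hopkins, C. Teleman, *Loop groups and twisted K-theory II*, J. Amer. Math. Soc. 26 (2013). Numbering as in arXiv:math/0511232.

[FHT3] D. S. Freed, M. J. Hopkins, C. Teleman, *Loop groups and twisted K-theory III*, Ann. of Math. 174 (2011), arXiv:math/0312155.

[Fo] C.-K. Fok, *Equivariant twisted Real K-theory of compact Lie groups*, arXiv:1503.00957.

[FT] D. S. Freed, C. Teleman, *Dirac families for loop groups as matrix factorizations*, arXiv:1409.6051.

[Ha] E. Hawkins, *A groupoid approach to quantization*, arXiv:math/0612363.

[Hi] N. Higson, *The Mackey analogy and K-theory*, Contemp. Math. 449 (2008).

[Ka] G. G. Kasparov, *The operator K-functor and extensions of C\*-algebras*, Math. USSR Izv. 16 (1981).

[Ki] N. Kitchloo, *Dominant K-theory and integrable highest weight representations of Kac–Moody groups*, arXiv:0710.0167.

[KV] A. W. Knapp, D. A. Vogan, *Cohomological Induction and Unitary Representations*, Princeton University Press, 1995.

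[Lo] Y. Loizides, *Geometric K-homology and the Freed–Hopkins–Teleman theorem*, arXiv:1804.05213.

[LX] C. Laurent-Gengoux, P. Xu, *Quantization of pre-quasi-symplectic groupoids and their Hamiltonian spaces*, arXiv:math/0311154.

[M] E. Meinrenken, *On the quantization of conjugacy classes*, Enseign. Math. 55 (2009).

[PP] M. G. Penington, R. J. Plymen, *The Dirac operator and the principal series for complex semisimple Lie groups*, J. Funct. Anal. 53 (1983).

[Sa] P. Safronov, *Shifted geometric quantization*, arXiv:2011.05730.

[TXL] J.-L. Tu, P. Xu, C. Laurent-Gengoux, *Twisted K-theory of differentiable stacks*, Ann. Sci. Éc. Norm. Supér. 37 (2004).

[X] P. Xu, *Momentum maps and Morita equivalence*, J. Differential Geom. 67 (2004).

[Z] N. T. Zung, *Proper groupoids and momentum maps: linearization, affinity, and convexity*, Ann. Sci. Éc. Norm. Supér. 39 (2006).
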